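\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\io}{\int_\Omega}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dive}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title[Large data for a superlinear gradient term]{Parabolic equations with a solution-dependent gradient term: the exact range of global solvability for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quasi-linear Cauchy--Dirichlet problems modelled on $\partial_tu-\Delta u=|u||\nabla u|^q+f$, with $0<q<2$ and $N\ge3$. We prove global existence, with no smallness condition, for every initial datum in the critical space and every $f\in L^r(0,T;L^m(\Omega))$ with $m\ge N$ and $\frac Nm+\frac2r\le1+\frac2q$. None of the exponents can be improved. In particular, a time-independent source in $L^m(\Omega)$ with $m<N$ can cause blow-up. For $m>1$ we also find the exact range of solvability for small data.
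\end{abstract}

\maketitle

\section{Introduction}

We study the solvability, for data of arbitrary size, of parabolic problems whose model is
\begin{equation}\label{model}
\begin{cases}
\partial_tu-\Delta u=|u||\nabla u|^q+f&\text{in }Q_T=(0,T)\times\Omega,\\
u(0,\cdot)=u^0&\text{in }\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega.
\end{cases}
\end{equation}
Throughout, $0<q<2$, $0<T<\infty$, and $\Omega\subset\R^N$ is open and bounded, with $N\ge3$. The equation is invariant under the scaling
\begin{equation}\label{scaling}
u\mapsto\lambda^{\frac{2-q}q}u(\lambda^2t,\lambda x).
\end{equation}
This scaling preserves the norm of $u^0$ in $L^{Nq/(2-q)}$, and that of $f$ in $L^r(L^m)$ when $\frac Nm+\frac2r=1+\frac2q$.

Several neighbouring equations are well understood. For the term $|\nabla u|^q$, see \cite{BSW,M}, and for $|\nabla u|^q$ divided by a power of $|u|$, see \cite{MO}. In both cases critical data of any size are admissible. The quadratic term $g(u)|\nabla u|^2$ is treated in \cite{DGS}, with exponentially integrable initial data.

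Problem \eqref{model} was studied by Dall'Aglio, Magliocca and Segura de Le\'on \cite{DMS}, whose results are, to our knowledge, the best available. They obtain a global solution in two situations.
\begin{itemize}
\item In \cite[Theorem 2.3]{DMS} the data may be large, but $e^{\delta(u^0)^2}$ must be integrable for some $\delta>0$, and $f\in L^r(\log L)^{r/2}(0,T;L^m(\Omega))$ with $\frac Nm+\frac2r=2$ and $N\le m<\infty$.
\item In \cite[Theorem 2.4]{DMS} the data lie in critical spaces, but both $u^0$ and $f$ must be small.
\end{itemize}
It is natural to ask whether the smallness can be removed, as it can in \cite{M,MO}. We show that it can always be removed from $u^0$, and that it can be removed from $f$ exactly when $m\ge N$. For $u^0$ in the critical space, the outcome is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l}
Exponents of $f\in L^r(0,T;L^m(\Omega))$&Solvability of \eqref{model}\\\hline
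$\frac Nm+\frac2r\le1+\frac2q$, \ $m\ge N$&global, for all data\\
$\frac Nm+\frac2r\le1+\frac2q$, \ $1<m<N$&global for small data; large data may blow up\\
$\frac Nm+\frac2r>1+\frac2q$&may fail even locally and for small data
\end{tabular}
\end{center}

The threshold $m=N$ does not depend on $q$ and is not predicted by \eqref{scaling}. Informally, the source $|x|^{-\beta}$ creates a slope of order $|x|^{1-\beta}$, which is unbounded precisely when $\beta>1$. The gradient term spreads this slope over the domain, where it acts as a growth rate for $u$.

Let us describe the method. The estimates in \cite{GMP,M,MO} concern $w=(|u|-k)_+$ for a large constant $k$. As noted in \cite[Remark 4.3]{DMS}, for \eqref{model} this leaves an uncontrolled term containing $k|\nabla w|^q$. We let the level move according to a differential equation driven by the solution itself. For $q\ge1$ and $\sigma=\frac{Nq}{2-q}$ it reads
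\[
k'=\Lambda k\Big(1+\big(k^2\|w\|_\sigma^q\big)^{\frac q{2-q}}\Big).
\]
The motion absorbs the uncontrolled term. Although this equation is superlinear in $k$, raising the level also reduces $w$. As a result, $\log k+C\|w\|_\sigma^q$ essentially grows no faster than $\int(1+\|f\|_N^q)\,dt$. For $q<1$ we first let the equation regularize the solution, and then use the same mechanism in $L^N(\Omega)$.

From \cite{DMS} we take the functional setting, the growth at infinity of the test functions, and the H\"older--Sobolev estimate of the gradient term. Obtaining smallness from the tail of a critical datum is classical; see \cite{BC,GMP}. Our counterexamples use explicit subsolutions, in the spirit of \cite{SW}. Nonexistence below the critical exponent for $|\nabla u|^q$ is in \cite{BSW}, and a logarithmic threshold like the one we find for $q=\frac2{N+1}$ is known for the Fujita equation \cite{Mi}.

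Section \ref{s:prel} contains the assumptions and the statements. Large data are treated in Section \ref{s:large}, small data in Section \ref{s:small}, and nonexistence in Section \ref{s:non}.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
We write $T_k(s)=\max\{-k,\min\{s,k\}\}$ and $\Theta_k(s)=\int_0^sT_k$. The norm of $L^m(\Omega)$ is $\|\cdot\|_m$, $B_\ell$ is the ball of radius $\ell$ centred at $0$, and $2^*=\frac{2N}{N-2}$. We write $A\asymp B$ when $cB\le A\le CB$. Constants never depend on the approximation index $n$. We set
\[
q_*=\frac2{N+1},\qquad\sigma=\max\Big\{1,\frac{Nq}{2-q}\Big\},\qquad
X_q=\begin{cases}L^\sigma(\Omega)&\text{if }q\ne q_*,\\ L(\log L)^{\frac{N+1}2}(\Omega)&\text{if }q=q_*.\end{cases}
\]

\subsection{General problem and assumptions}
The existence results hold for
\begin{equation}\label{pb}
\begin{cases}
\partial_tu-\dive a(t,x,u,\nabla u)=H(t,x,u,\nabla u)&\text{in }Q_T,\\
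u(0,\cdot)=u^0&\text{in }\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega.
\end{cases}
\end{equation}
The Carath\'eodory functions $a$ and $H$ satisfy, for some $\alpha,\alpha_1,\gamma>0$ and $h_0\in L^2(Q_T)$,
\begin{equation}\label{A}
\begin{gathered}
a(t,x,s,\xi)\cdot\xi\ge\alpha|\xi|^2,\qquad|a(t,x,s,\xi)|\le\alpha_1\big(|s|+|\xi|+h_0(t,x)\big),\\
\big(a(t,x,s,\xi)-a(t,x,s,\eta)\big)\cdot(\xi-\eta)>0\quad\text{for }\xi\ne\eta,
\end{gathered}
\end{equation}
\begin{equation}\label{H}
|H(t,x,s,\xi)|\le\gamma|s|\big(1+|\xi|^q\big)+|f(t,x)|.
\end{equation}
These are the hypotheses of \cite{DMS}, except that \eqref{H} also allows a linear term.

\subsection{Definitions of solution}
\begin{definition}[Entropy and finite energy solutions; see \cite{Pr,DMS}]
An \emph{entropy solution} of \eqref{pb} is a function $u\in C([0,T];L^1(\Omega))$ such that $T_k(u)\in L^2(0,T;H^1_0(\Omega))$ for all $k>0$, $H(t,x,u,\nabla u)\in L^1(Q_T)$, and
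\begin{multline*}
\io\Theta_k(u-v)(t)-\io\Theta_k(u^0-v(0))+\int_0^t\langle\partial_tv,T_k(u-v)\rangle\\
+\iint_{Q_t}a(\cdot,u,\nabla u)\cdot\nabla T_k(u-v)=\iint_{Q_t}H(\cdot,u,\nabla u)\,T_k(u-v).
\end{multline*}
This is required for all $k>0$, $t\in(0,T]$ and bounded $v\in L^2(0,t;H^1_0)\cap C([0,t];L^1)$ with $\partial_tv\in L^2(0,t;H^{-1})+L^1(Q_t)$.

A \emph{finite energy solution} is a distributional solution $u\in L^2(0,T;H^1_0)\cap C([0,T];L^2)$ with $u(0)=u^0$ and $H(t,x,u,\nabla u)\in L^1(Q_T)$.
\end{definition}

By the usual formula of integration by parts in time, finite energy solutions are entropy solutions.

\subsection{Statement of the results}

\begin{theorem}[Global existence for data of arbitrary size]\label{t:main}
Assume \eqref{A} and \eqref{H}. Let $u^0\in X_q$ and
\begin{equation}\label{good}
f\in L^r(0,T;L^m(\Omega)),\qquad1\le r\le\infty,\quad N\le m\le\infty,\quad\frac Nm+\frac2r\le1+\frac2q.
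\end{equation}
Then \eqref{pb} has an entropy solution $u\in C([0,T];X_q)$. If $q\ge\frac4{N+2}$, then $u$ is a finite energy solution, $H(t,x,u,\nabla u)u\in L^1(Q_T)$, and for all $t\in[0,T]$
\begin{equation}\label{energy}
\frac12\|u(t)\|_2^2-\frac12\|u^0\|_2^2+\iint_{Q_t}a(\cdot,u,\nabla u)\cdot\nabla u=\iint_{Q_t}H(\cdot,u,\nabla u)\,u.
\end{equation}
\end{theorem}

For $q\le1$, condition \eqref{good} just says that $f\in L^1(0,T;L^N(\Omega))$. The next theorem allows a rougher part in the source. Let $\mathcal Z$ denote either $L^1(0,T;X_q)$ or, when $q>q_*$, one of the spaces
\begin{equation}\label{Z}
L^{r_1}(0,T;L^{m_1}(\Omega)),\qquad\frac N{m_1}+\frac2{r_1}=1+\frac2q,\quad1\le r_1\le\sigma.
\end{equation}
These spaces cover all the sources of \cite[Theorem 2.4]{DMS}.

\begin{theorem}[Large initial data and rough sources]\label{t:rough}
Assume \eqref{A} and \eqref{H}. Let $u^0\in X_q$ and $f=f_0+f_1$, where $f_0$ satisfies \eqref{good} and $f_1\in\mathcal Z$. There is $\eps>0$, independent of $f_1$, such that the conclusions of Theorem \ref{t:main} hold whenever $\|f_1\|_{\mathcal Z}\le\eps$. One value of $\eps$ serves for all sufficiently small $u^0$. For an arbitrary $f_1\in\mathcal Z$, the conclusions hold on some interval $(0,T')$.
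\end{theorem}

\begin{remark}
If $q<\frac4{N+2}$, then \eqref{H} also holds with the exponent $\frac4{N+2}$ and the constant $2\gamma$. Hence every $u^0\in L^2(\Omega)$ gives a finite energy solution, for $f_0\in L^1(0,T;L^N(\Omega))$ and small $f_1$. This removes the smallness of $u^0$ from \cite[Proposition 2.5]{DMS} as well.
\end{remark}

For small data, the restriction $r_1\le\sigma$ is unnecessary.

\begin{theorem}[Global existence for small data]\label{t:small}
Assume \eqref{A} and \eqref{H}. Let $1\le r\le\infty$, $1<m\le\infty$ and $\frac Nm+\frac2r\le1+\frac2q$. If $u^0$ is small enough in $X_q$ and $f$ is small enough in $L^r(0,T;L^m(\Omega))$, then \eqref{pb} has an entropy solution.
\end{theorem}

\begin{theorem}[Nonexistence]\label{t:non}
Let $0\in\Omega$, and consider entropy solutions of \eqref{model}.
\begin{enumerate}
\item[(i)] Let $f=A|x|^{-\beta}$ with $1<\beta<N$, and let $T>0$. There is no solution in $Q_T$ if $A>0$ and $u^0$ is a large enough constant. There is none either if $u^0=0$ and $A$ is large enough.
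\end{enumerate}
In each of the following cases there are nonnegative data such that, for all $\eps,T>0$, there is no solution in $Q_T$ with data $(\eps u^0,\eps f)$:
\begin{enumerate}
\item[(ii)] $u^0=0$ and $f\in L^r(L^m)$, where $1\le r,m\le\infty$ and $\frac Nm+\frac2r>1+\frac2q$;
\item[(iii)] $f=0$ and $u^0\in L^s(\Omega)$, where $1\le s<\frac{Nq}{2-q}$;
\item[(iv)] $f=0$ and $u^0\in L(\log L)^s(\Omega)$, where $q=q_*$ and $0\le s<\frac{N+1}2$.
\end{enumerate}
\end{theorem}

The source in (i) belongs to $L^\infty(0,T;L^m(\Omega))$ for $m<N/\beta$. So for $m<N$ the smallness of $f_1$ in Theorem \ref{t:rough} is necessary, and $\eps$ must depend on $u^0$. After a translation, Theorems \ref{t:main}, \ref{t:small} and \ref{t:non} give the following classification.

\begin{corollary}[Exact ranges of solvability]
Let $1\le s,r,m\le\infty$, and consider the conditions
\begin{equation}\label{S}
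s\ge\frac{Nq}{2-q}\quad(\text{strictly if }q=q_*),\qquad\frac Nm+\frac2r\le1+\frac2q.
\end{equation}
\begin{enumerate}
\item[(a)] Problem \eqref{model} has an entropy solution for all $u^0\in L^s(\Omega)$ and $f\in L^r(0,T;L^m(\Omega))$ if and only if \eqref{S} holds and $m\ge N$.
\item[(b)] If $m>1$, it has one for all sufficiently small data in these spaces if and only if \eqref{S} holds.
\end{enumerate}
\end{corollary}

We do not classify small data when $m=1$. We also do not address uniqueness, or the exponential regularity proved in \cite[Theorem 2.3]{DMS}.

\subsection{The approximating problem}
Let $u_n$ solve \eqref{pb} with right hand side $H_n=T_n(H(t,x,u_n,\nabla u_n))$ and initial datum $T_n(u^0)$. Such a solution exists (see \cite[Section 2.5]{DMS}). It is bounded, it lies in $L^2(0,T;H^1_0)$ and in $C([0,T];L^s)$ for all $s<\infty$, and $\partial_tu_n\in L^2(0,T;H^{-1})$.

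Let $\vp$ be continuous, nondecreasing and piecewise $C^1$, with $\vp(0)=0$, and let $\Phi=\int_0^s\vp$. Let $k(t)>0$ be of class $C^1$, and put $w=(|u_n|-k(t))_+$. Testing with $\vp(w)\sgn u_n$ and using the standard chain rule, we find that $\io\Phi(w)$ is absolutely continuous and
\begin{equation}\label{test}
\frac d{dt}\io\Phi(w)+k'\io\vp(w)+\alpha\io\vp'(w)|\nabla w|^2\le\io|H_n|\vp(w)\quad\text{for a.e. }t.
\end{equation}

\section{Proof of Theorems \ref{t:main} and \ref{t:rough} -- Global existence for large data}\label{s:large}

Theorem \ref{t:main} is the case $f_1=0$ of Theorem \ref{t:rough}, so we prove the latter. We may take $f_0,f_1\ge0$. Set
\[
\bar q=\max\{q,1\},\qquad\theta=\frac{\bar q}{2-\bar q},\qquad p=N\theta=\max\{\sigma,N\}.
\]
We may assume that the exponents of $f_0$ satisfy
\begin{equation}\label{red}
\frac Nm+\frac2r=1+\frac2{\bar q},\qquad1\le r\le\bar q.
\end{equation}
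Indeed, if $m\ge p$ we replace $(r,m)$ by $(1,p)$. Otherwise $q>1$ and $N\le m<\sigma$, and we lower $r$ until equality holds in \eqref{good}.

\subsection{A priori estimates}
Define $\vp(s)=s^{p-1}$ for $0\le s\le1$. For $s\ge1$ define
\[
\vp(s)=\begin{cases}s^{\sigma-1}&\text{if }q>q_*,\\(1+\log s)^{1/q}&\text{if }q=q_*,\\2-s^{-\lambda},\quad\lambda=\frac12\big(\frac{2-q}N-q\big),&\text{if }q<q_*.\end{cases}
\]
For $R\ge1$ let $\vp_R(s)=R^{p-1}\vp(s/R)$ and
\[
\Phi_R(s)=\int_0^s\vp_R,\quad\Psi_R(s)=\int_0^s\sqrt{\vp_R'},\quad\Xi_R=\Psi_R^2\Phi_R^{2/N},\quad\Gamma_R(s)=\frac{(s\vp_R(s))^{\frac2{2-q}}}{\vp_R'(s)^{\frac q{2-q}}}.
\]
We omit the index when $R=1$. On $[0,R]$ all these functions are pure powers. If $q\ge1$ they do not depend on $R$. The Orlicz space of $\Phi$ is $X_q$.

\begin{lemma}\label{l:fun}
Let $1\le k\le R$. With constants depending only on $N$ and $q$:
\begin{enumerate}
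\item[(a)] $\Phi_R\le s\vp_R\le C\Phi_R$ and $\vp_R^{p'}\le C\Phi_R$;
\item[(b)] $\Phi_k\le C\Phi_R$ and $R^{\sigma-p}\Phi_R\le Ck^{\sigma-p}\Phi_k$;
\item[(c)] $s\vp_R+\Gamma_R\le C\Psi_R^2\,(k^{\sigma-p}\Phi_k)^{2/N}$ for $s\ge k$;
\item[(d)] $\Phi_R\le CA^{-2\theta}\,\Xi_R$ for $s\ge A$, whenever $0<A\le R$;
\item[(e)] $s+\Gamma(s)\vp(s)^{-\frac2{2-q}}=o(\Xi(s))$ as $s\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\ge1$ and $\ell=1+\log s$, the orders of magnitude are the following.
\[
\begin{array}{c|ccc}
&\Phi\asymp s\vp&\Psi^2\asymp s^2\vp'&s^{q-1}\vp/\vp'\\\hline
q>q_*&s^\sigma&s^\sigma&s^q\\
q=q_*&s\ell^{1/q}&s\ell^{1/q-1}&s^q\ell\\
q<q_*&s&s^{1-\lambda}&s^{q+\lambda}
\end{array}
\]
Together with $\vp\le Cs^{p-1}$, this gives (a). Up to constant factors, $\Phi(s)/s^p$ is nonincreasing and $\Phi(s)/s^\sigma$ is nondecreasing, which gives (b).

The last column is at most $C\Phi^{(2-q)/N}$. Since $\Gamma=s^2\vp'\,(s^{q-1}\vp/\vp')^{2/(2-q)}$, we get $\Gamma\le C\Xi$ on $[1,\infty)$. The table also gives (e): either $\vp\to\infty$, or $q+\lambda<\frac{2-q}N$. Moreover $s\vp_R'\le C\vp_R$, so $s\vp_R\le C\Gamma_R$ for $s\ge1$.

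For (c), recall that $\frac{2q}{2-q}\le\frac{2\sigma}N$. If $k\le s\le R$, then $\Gamma_R\le C\Psi_R^2s^{2\sigma/N}$ and $s^\sigma\le Ck^{\sigma-p}\Phi_k(s)$. If $s\ge R$, then
\[
\Gamma_R(s)=R^{p+\frac{2q}{2-q}}\Gamma(s/R)\le C\Psi_R^2\,(R^{\sigma-p}\Phi_R)^{2/N},
\]
and we use (b). Finally, (d) holds on $[A,R]$ because there $\Xi_R\asymp s^{p+2\theta}$. On $[R,\infty)$ it follows by scaling from $\Phi\le C\Gamma\le C\Xi$.
\end{proof}

Given $R$ and a $C^1$ level $k(t)\in[1,R]$, put $w=(|u_n|-k)_+$ and
\[
Y=\io\Phi_R(w),\quad I=\io\vp_R(w),\quad D=\alpha\io|\nabla\Psi_R(w)|^2,\quad E=k^{\sigma-p}\io\Phi_k(w).
\]
Note that $E$ does not depend on $R$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{sob}
\io\Xi_R(w)\le CY^{2/N}D.
\end{equation}
Let $g(t)=\|f_0(t)\|_m^r$. Let $h(t)$ be $\|f_1(t)\|_{X_q}$ or $\|f_1(t)\|_{m_1}^{r_1}$, according to the choice of $\mathcal Z$. Both functions are integrable. Constants do not depend on $f_1$, and until $R$ is fixed they do not depend on $R$ unless written $C_R$.

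\begin{lemma}\label{l:f}
For a.e.\ $t$,
\[
\io f_0\vp_R(w)\le\frac D8+CgY^{1-r/p},\qquad\io f_1\vp_R(w)\le\frac D8+C_Rh\,(1+Y).
\]
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be as in \eqref{Z}. Then $\vp_R^{\sigma'}\le C_R\Psi_R^2\le C_R\Phi_R$. Also $\frac1{m_1'}=\frac1{\sigma'}-\frac2{Nr_1'}$ and $r_1'\ge\sigma'$. Interpolation between $L^2$ and $L^{2^*}$ gives
\[
\|\vp_R(w)\|_{m_1'}\le C_R\|\Psi_R(w)\|_{2m_1'/\sigma'}^{2/\sigma'}\le C_RY^{\frac1{r_1}-\frac1\sigma}D^{\frac1{r_1'}}.
\]
By H\"older's and Young's inequalities, $\io f_1\vp_R(w)\le D/8+C_RhY^{1-r_1/\sigma}$.

If $q>1$, the same computation applies to $f_0$ by \eqref{red}, and $R$ plays no role. If $q\le1$, then $(r,m)=(1,p)$, and the bound for $f_0$ follows from H\"older's inequality and Lemma \ref{l:fun}(a).

If $\mathcal Z=L^1(0,T;X_q)$, apply $\tau\vp(s)\le\tau\vp(\tau)+s\vp(s)\le C(\Phi(\tau)+\Phi(s))$ with $\tau=f_1/h$ and $s=w$. Then use that $\vp_R$ and $\vp$ are comparable, with constants depending on $R$.
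\end{proof}

\begin{lemma}\label{l:basic}
There is $\delta=\delta(N,q,\alpha,\gamma)>0$ such that, at a.e.\ time when $E\le\delta$,
\begin{equation}\label{basic}
Y'+k'I+\frac D2\le C\int_{\{w\le k\}}\big(kw^{p-1}+k^{1+\theta}w^{p-1+\theta}\big)+CgY^{1-r/p}+C_Rh\,(1+Y).
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{test} with $\vp_R$, and bound $J=\gamma|u_n|(1+|\nabla w|^q)\vp_R(w)$ pointwise. Where $w\le k$ we have $|u_n|\le2k$, $\vp_R(w)=w^{p-1}$ and $|\nabla w|^q\le1+|\nabla w|^{\bar q}$. Young's inequality gives
\[
J\le\tfrac\alpha8\vp_R'(w)|\nabla w|^2+C\big(kw^{p-1}+k^{1+\theta}w^{p-1+\theta}\big).
\]
Where $w>k$ we have $|u_n|\le2w$. Young's inequality and Lemma \ref{l:fun}(c) give
\[
J\le\tfrac\alpha8\vp_R'(w)|\nabla w|^2+C\Psi_R(w)^2\big(k^{\sigma-p}\Phi_k(w)\big)^{2/N}.
\]
As in \eqref{sob}, the last term has integral at most $CE^{2/N}D$. This is at most $D/8$ if $\delta$ is small. Lemma \ref{l:f} completes the proof.
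\end{proof}

When $q<1$, the initial datum need not lie in $L^p=L^N$. The next lemma shows that this defect disappears after a short time.

\begin{lemma}[The initial layer for $q<1$]\label{l:layer}
Let $q<1$. There are $k_0\ge1$, $\tau\in(0,T)$ and $C_*>0$ with the following property. For each $R\ge k_0$, if $\int_0^Th$ is small enough depending on $R$, then $w=(|u_n|-k_0)_+$ satisfies
\[
\sup_{[0,\tau]}\io\Phi_{k_0}(w)+\iint_{Q_\tau}|\nabla\Psi_{k_0}(w)|^2\le C_*,\qquad\io\Phi_R(w(\tau))\le C_*.
\]
\end{lemma}

\begin{proof}
Here $p=N$ and $\theta=r=1$. By Lemma \ref{l:fun}(b), $E(0)\le C\int_{\{|u^0|>k\}}\Phi(|u^0|)$. We can therefore fix a constant level $k=k_0$ with $E(0)\le\delta/2$ for all $n$. Constants may now depend on $k_0$.

First use \eqref{basic} with $R=k_0$, so that $E=k_0^{\sigma-N}Y$. As long as $E\le\delta$, it gives $Y'+D/2\le C(1+g+h)$. Hence, if $\tau$ and $\int h$ are small, $E\le\delta$ on $[0,\tau]$ and the first estimate holds.

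Now let $R\ge k_0$ be arbitrary. On $[0,\tau]$ we still have $E\le\delta$. For some $C_1$, this gives $\io w\le C_1$ and, by Lemma \ref{l:fun}(b), $Y\le C_1R^{N-1}$. Thus
\[
Y'+\tfrac12D\le C+CgY^{1-1/N}+C_Rh.
\]
For $0<A\le R$, Lemma \ref{l:fun}(d) and \eqref{sob} yield $Y\le C_1A^{N-1}+CA^{-2}Y^{2/N}D$. The choice $A^{N-1}=Y/(2C_1)$ is admissible, and gives $D\ge cY^{1+\frac2{N(N-1)}}$. So $y=(1+Y)^{1/N}$ satisfies
\[
y'+cy^{1+\frac2{N-1}}\le C(1+g)+C_Rh=:F.
\]
The function $\tilde y=y-\int_0^tF$ satisfies $\tilde y'\le-c\tilde y_+^{1+2/(N-1)}$. Hence $\tilde y(\tau)\le C\tau^{-(N-1)/2}$, whatever its initial value. The second estimate follows once $C_R\int h\le1$.
\end{proof}

\begin{proposition}[The global estimate]\label{p:global}
There are $\eps>0$ and $L>1$ such that, if $\|f_1\|_{\mathcal Z}\le\eps$, then for all $n$
\begin{equation}\label{ape}
\sup_{[0,T]}\io\Phi(|u_n|)+\iint_{\{|u_n|>L\}}\vp'(|u_n|)|\nabla u_n|^2+\iint_{Q_T}\big(\Xi(|u_n|)+f\vp(|u_n|)\big)\le C.
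\end{equation}
\end{proposition}

\begin{proof}
Take $\tau=0$ if $q\ge1$, and $\tau$ from Lemma \ref{l:layer} if $q<1$. Put
\[
z=Y^{\bar q/p},\qquad\nu=(k^2z)^\theta,\qquad\text{so that}\quad Y^{2/N}=z^{1+\theta}.
\]

\emph{Step 1: the starting level.} There are $Z>0$ and $K_0\ge1$, independent of $n$ and $R$, such that for $K_0\le k\le R$
\begin{equation}\label{start}
z\le Z/4\ \text{ at time }\tau,\qquad\text{and at any time}\quad z\le Z\ \Longrightarrow\ E\le\delta.
\end{equation}
Indeed, $E\le Ck^{\sigma-p}Y$ by Lemma \ref{l:fun}(b). If $q\ge1$, then $p=\sigma$. We take $Z$ small, and then $K_0$ so large that $\int_{\{|u^0|>K_0\}}|u^0|^\sigma$ is small. If $q<1$, then $\sigma<p$. We take $Z=4C_*^{1/N}$ and then $K_0\ge k_0$ large. In this case $\int h$ must be small as required by Lemma \ref{l:layer}.

\emph{Step 2: the moving level.} Consider times at which
\begin{equation}\label{region}
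K_0\le k\le R,\qquad z\le Z,\qquad kz\le R.
\end{equation}
For every $A>0$ we have $w^{p-1+\theta}\le A^\theta w^{p-1}+A^{-1-\theta}w^{p+2\theta}$. Taking $A=Mkz$ and using \eqref{sob}, we get
\[
k^{1+\theta}\int_{\{w\le k\}}w^{p-1+\theta}\le M^\theta k\nu I+CM^{-1-\theta}D.
\]
(If $z=0$, then $w=0$ and there is nothing to prove.) Fix $M$ large. The first term on the right of \eqref{basic} is then at most $D/4+(\Lambda-1)k(1+\nu)I$, for a constant $\Lambda>1$. We define $k$ by
\begin{equation}\label{ode}
k'=\Lambda k(1+\nu),\qquad k(\tau)=K,
\end{equation}
where $K\ge K_0$ will be chosen below. For fixed $n$ and $R$, the quantity $\nu$ is a continuous function of $(t,k)$. By Peano's theorem, \eqref{ode} has a $C^1$ solution, which can be continued as long as it stays bounded. With this level, \eqref{basic} becomes
\[
Y'+k\nu I+\tfrac14D\le CgY^{1-r/p}+C_Rh\,(1+Y).
\]

Next, Lemma \ref{l:fun}(a),(d) and \eqref{sob} give $Y\le AI+CA^{-2\theta}z^{1+\theta}D$ for $0<A\le R$. Choosing $A=kz$ and multiplying by $\nu/z$, we find $\nu Y^{1-\bar q/p}\le k\nu I+CD$. Therefore
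\begin{equation}\label{Yineq}
Y'+c\big(D+\nu Y^{1-\bar q/p}\big)\le CgY^{1-r/p}+C_Rh\,(1+Y).
\end{equation}

Let $\eta=R^{-2p/\bar q}$ and $\zeta=(Y+\eta)^{\bar q/p}$, so that $z\le\zeta\le z+R^{-2}$. Multiply \eqref{Yineq} by $\frac{\bar q}p(Y+\eta)^{\bar q/p-1}$, which lies between a positive constant depending on $Z$ and $C_R$. Since $r\le\bar q$,
\[
(Y+\eta)^{\bar q/p-1}Y^{1-r/p}\le(Y+\eta)^{(\bar q-r)/p}\le C.
\]
This is where the hypothesis $m\ge N$ is essential. If $Y\ge\eta$, then $(Y/(Y+\eta))^{1-\bar q/p}\ge\frac12$. If $Y<\eta$, then $\nu\le(R^2R^{-2})^\theta=1$. In both cases, under \eqref{region},
\begin{equation}\label{key}
\zeta'+c_0(D+\nu)\le G+C_Rh,\qquad G=C(1+g).
\end{equation}
Here $c_0>0$ and $G\in L^1(0,T)$ do not depend on $n$, $K$ or $R$.

\emph{Step 3: choice of the parameters.} First choose $K\ge K_0$ so large that
\[
K^{-2}\le\frac Z4,\qquad\int_0^T\big(G-c_0(K^2Z/4)^\theta\big)_+\,dt\le\frac Z8.
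\]
Then set
\[
K_*=K\exp\Big(\Lambda T+\frac\Lambda{c_0}\big(Z+\|G\|_{L^1}\big)\Big),\qquad R=2(1+Z)K_*.
\]
Finally, choose $\eps$ so that $C_R\int_0^Th\le Z/8$ and, if $q<1$, so that Lemma \ref{l:layer} applies with this $R$.

Let $[\tau,t^*]\subset[\tau,T]$ be the largest interval on which $z\le Z$ and $k\le2K_*$. Condition \eqref{region} holds there, and $\zeta(\tau)\le Z/2$. Integrating \eqref{key}, we obtain
\begin{equation}\label{diss}
c_0\int_\tau^{t^*}(D+\nu)\,dt\le Z+\|G\|_{L^1}.
\end{equation}
By \eqref{ode}, it follows that $k\le K_*$. Suppose that $z(t^*)=Z$, and let $t_1$ be the last time before $t^*$ with $z(t_1)=Z/4$. On $[t_1,t^*]$ we have $\nu\ge(K^2Z/4)^\theta$, so \eqref{key} gives
\[
Z\le\zeta(t^*)\le\frac Z2+\frac Z8+\frac Z8.
\]
This is impossible. Both constraints are thus strict at $t^*$, and so $t^*=T$.

\emph{Step 4: conclusion.} We have bounded $\sup Y$ and $\int D$ on $[\tau,T]$, uniformly in $n$. By \eqref{sob} and Lemma \ref{l:f}, the integrals of $\Xi_R(w)$ and $f\vp_R(w)$ are bounded too. If $q<1$, Lemma \ref{l:layer} gives the same bounds on $[0,\tau]$, with $k_0$ in place of $k$ and $R$. Take $L=2R$. On $\{|u_n|>L\}$ we have $R\le w\le|u_n|\le2w$, and \eqref{ape} follows from the table in Lemma \ref{l:fun}.
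\end{proof}

The datum $u^0$ affected $\eps$ only through the choice of $k_0$ (if $q<1$) or $K_0$ (if $q\ge1$). This level can be taken equal to $1$ for all small $u^0$, which proves the uniformity claimed in Theorem \ref{t:rough}.

\subsection{Compactness results}
We use the following result of Porretta \cite[Theorem 2.1]{P}. Assume \eqref{A}, and let $u_n\in L^2(0,T;H^1_0)$ solve $\partial_tu_n-\dive a(t,x,u_n,\nabla u_n)=F_n$. Suppose that $F_n$ converges weakly in $L^1(Q_T)$ and $u_n(0)$ converges strongly in $L^1(\Omega)$. Then a subsequence converges a.e.\ to a function $u$, and $T_k(u_n)\to T_k(u)$ strongly in $L^2(0,T;H^1_0)$ for every $k>0$.

\begin{proposition}\label{p:comp}
Let $u^0\in L^1(\Omega)$ and $f\in L^1(Q_T)$, and suppose that
\begin{equation}\label{tail}
\lim_{M\to\infty}\ \sup_n\iint_{\{|u_n|>M\}}|u_n|\big(1+|\nabla u_n|^q\big)=0.
\end{equation}
Then a subsequence of $u_n$ converges in $C([0,T];L^1(\Omega))$ to an entropy solution $u$ of \eqref{pb}. Moreover, $\nabla u_n\to\nabla u$ a.e.\ and $H_n\to H(t,x,u,\nabla u)$ in $L^1(Q_T)$.
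\end{proposition}

\begin{proof}
For large $M$, testing with $T_M(u_n)$ gives
\[
\alpha\iint_{Q_T}|\nabla T_M(u_n)|^2\le C_M\Big(1+\iint_{Q_T}|\nabla T_M(u_n)|^q\Big).
\]
So $\nabla T_M(u_n)$ is bounded in $L^2(Q_T)$. Since $q<2$, this and \eqref{tail} show that $H_n$ is equi-integrable. The Dunford--Pettis theorem and Porretta's theorem give a subsequence whose truncations converge strongly. We may assume that $\nabla u_n\to\nabla u$ a.e., and then Vitali's theorem gives the convergence of $H_n$.

Let $S\in C^2(\R)$ satisfy $S(s)=s$ for $|s|\le M$, with $S'$ compactly supported and $0\le S'\le1$. Writing $a_n=a(t,x,u_n,\nabla u_n)$, we have
\[
\partial_tS(u_n)=\dive\big(S'(u_n)a_n\big)-S''(u_n)\,a_n\cdot\nabla u_n+S'(u_n)H_n.
\]
The right hand side converges strongly in $L^2(0,T;H^{-1})+L^1(Q_T)$. Testing the difference of two such equations with $S(u_n)-S(u_j)$ shows that $S(u_n)$ is a Cauchy sequence in $C([0,T];L^2)$. Furthermore, by \eqref{test} with $\vp$ approximating the constant $1$,
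\[
\sup_{[0,T]}\|u_n-S(u_n)\|_1\le\sup_{[0,T]}\io(|u_n|-M)_+\le\io(|u^0|-M)_++\iint_{\{|u_n|>M\}}|H_n|.
\]
The right hand side tends to $0$ as $M\to\infty$, uniformly in $n$. Hence $u_n\to u$ in $C([0,T];L^1)$.

The entropy identity holds for $u_n$, and its diffusion term involves only $T_{k+\|v\|_\infty}(u_n)$. The convergences above allow us to pass to the limit in every term.
\end{proof}

\subsection{End of the proof}
Let $\|f_1\|_{\mathcal Z}\le\eps$. For $M\ge L$, H\"older's inequality and \eqref{ape} give
\[
\iint_{\{|u_n|>M\}}|u_n||\nabla u_n|^q\le C\Big(\iint_{\{|u_n|>M\}}\Gamma(|u_n|)\,\vp(|u_n|)^{-\frac2{2-q}}\Big)^{\frac{2-q}2}.
\]
By Lemma \ref{l:fun}(e) and \eqref{ape}, condition \eqref{tail} holds. Proposition \ref{p:comp} thus provides an entropy solution $u$.

By Young's inequality, Lemma \ref{l:fun}(c), \eqref{ape} and Fatou's lemma, $H(t,x,u,\nabla u)\vp(|u|)\in L^1(Q_T)$. Apply \eqref{test} with $k=M$ and the function $\vp(\min\{s,j\})$. Letting $n\to\infty$ and then $j\to\infty$, we obtain
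\[
\sup_{[0,T]}\io\Phi\big((|u|-M)_+\big)\le\io\Phi\big((|u^0|-M)_+\big)+\iint_{\{|u|>M\}}|H(t,x,u,\nabla u)|\,\vp(|u|).
\]
The right hand side tends to $0$ as $M\to\infty$. Since $\Phi(2s)\le C\Phi(s)$, the family $\Phi(|u(t)|)$ is equi-integrable. Continuity in $L^1(\Omega)$ then implies $u\in C([0,T];X_q)$.

If $q\ge\frac4{N+2}$, then $\sigma\ge2$, so $\vp'\ge1$ and $\vp(s)\ge s$ for $s>1$. Hence $u_n$ is bounded in $L^2(0,T;H^1_0)$, $u$ is a finite energy solution, and $H(t,x,u,\nabla u)u\in L^1(Q_T)$. Taking $v=0$ and $k\to\infty$ in the entropy identity gives \eqref{energy}.

Finally, for an arbitrary $f_1\in\mathcal Z$, choose $T'$ with $\|f_1\chi_{\{t<T'\}}\|_{\mathcal Z}\le\eps$. Applying the above to $H\chi_{\{t<T'\}}$ gives a solution on $(0,T')$.\qed

\section{Proof of Theorem \ref{t:small} -- Existence for small data}\label{s:small}

If $q\le q_*$ or $m\ge\sigma$, then $L^r(0,T;L^m)\subset L^1(0,T;X_q)$, and Theorem \ref{t:rough} applies with $f_0=0$. Otherwise we lower $r$ until $\frac Nm+\frac2r=1+\frac2q$. If now $r\le\sigma$, Theorem \ref{t:rough} applies again. We may therefore assume that $q>q_*$ and $\sigma<r\le\infty$. In this case we estimate all levels at once, which amounts to working in $L^{\sigma,\infty}(\Omega)$.

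Define $\rho$ by
\[
\frac{N-2}\rho=\frac Nm-2=\frac N\sigma-\frac2r.
\]
Since $m>1$ and $r>\sigma$, we have $1<\rho<\sigma$. Moreover,
\begin{equation}\label{rho}
(\rho-1)m'=\frac{2^*\rho}2,\qquad\sigma-\rho=\frac{2\sigma}N\Big(1-\frac\rho r\Big).
\end{equation}
For a constant $k>0$, let $w=(|u_n|-k)_+$, $\omega=k^{2\sigma/N}$, and
\[
Y_k=\io w^\rho,\qquad D_k=\io|\nabla w^{\rho/2}|^2,\qquad\mathcal N(t)=\sup_{\ell>0}\ell^\sigma\big|\{|u_n(t)|>\ell\}\big|.
\]
The function $\mathcal N$ is continuous, because $u_n\in C([0,T];L^\sigma)$. We use \eqref{test} with the function $s^{\rho-1}$. For $\rho<2$ this is justified by approximating it with $(s+\eta)^{\rho-1}-\eta^{\rho-1}$.

By Young's inequality, for any $\eta>0$,
\begin{equation}\label{small1}
\io|u_n|(1+|\nabla w|^q)w^{\rho-1}\le\eta D_k+C_\eta\int_{\{|u_n|>k\}}\big(|u_n|^{2\sigma/N}(w^\rho+k^\rho)+|u_n|^\rho\big).
\end{equation}
H\"older's inequality in Lorentz spaces and the embedding $H^1_0\subset L^{2^*,2}$ (see \cite{Pe}) give $\io|u_n|^{2\sigma/N}w^\rho\le C\mathcal N^{2/N}D_k$. For $0<j<\sigma$ we have $\int_{\{|u_n|>k\}}|u_n|^j\le C_j\mathcal Nk^{j-\sigma}$. By \eqref{rho} and Sobolev's inequality,
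\[
\io|f|w^{\rho-1}\le\eta D_k+C_\eta\|f\|_m^\rho,\qquad Y_k\le C\mathcal N^{2/N}\omega^{-1}D_k.
\]
Let $\delta\le1$ be small. As long as $\mathcal N\le\delta$, these estimates yield
\begin{equation}\label{small2}
Y_k'+c\,\delta^{-2/N}\omega Y_k+cD_k\le Ck^{\rho-\sigma}(\delta\omega+\mathcal N)+C\|f\|_m^\rho,
\end{equation}
with constants independent of $k$ and $\delta$.

We integrate this linear inequality. By H\"older's inequality in time, the last term contributes at most $C\omega^{\rho/r-1}\|f\|_{L^r(L^m)}^\rho$, and $\omega^{\rho/r-1}=k^{\rho-\sigma}$ by \eqref{rho}. Hence
\[
k^{\sigma-\rho}Y_k(t)\le\|u^0\|_\sigma^\sigma+C\delta^{1+2/N}+C\int_0^t\mathcal N+C\|f\|_{L^r(L^m)}^\rho.
\]
Chebyshev's inequality gives $\mathcal N\le2^\sigma\sup_kk^{\sigma-\rho}Y_k$. By Gronwall's lemma,
\[
\mathcal N(t)\le C\big(\|u^0\|_\sigma^\sigma+\|f\|_{L^r(L^m)}^\rho+\delta^{1+2/N}\big).
\]
Choose first $\delta$ and then the data so small that the right hand side is at most $\delta/2$. By continuity, $\mathcal N\le\delta$ on $[0,T]$.

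Now \eqref{small2} with $k=1$ bounds $\int_0^TD_1$. By \eqref{small1}, the functions $|u_n|(1+|\nabla u_n|^q)(|u_n|-1)_+^{\rho-1}$ are bounded in $L^1(Q_T)$. Since $\rho>1$, this implies \eqref{tail}, and Proposition \ref{p:comp} concludes the proof.\qed

\section{Proof of Theorem \ref{t:non} -- Blow-up and nonexistence}\label{s:non}

By \eqref{scaling} we may assume that $\overline{B_1}\subset\Omega$. In each case we suppose that \eqref{model} has an entropy solution $u$, with $u^0,f\ge0$, and we contradict the boundedness of $\|u(t)\|_1$ on $[0,T]$.

\subsection{A comparison result}
Set $\mathcal Pv=\partial_tv-\Delta v+v-v|\nabla v|^q$. The linear term compensates for the fact that $|\xi|^q$ is not Lipschitz when $q<1$.

\begin{lemma}\label{l:cmp}
We have $u\ge0$. Let $v$ be Lipschitz on $[t_0,t_1]\times\overline\Omega$, where $0\le t_0<t_1\le T$, with $\Delta v\in L^1$ and $v\le0$ for $|x|\ge1$. If $v(t_0)\le u(t_0)$ and $\mathcal Pv\le f$ a.e.\ in $\{v>0\}$, then $v(t)\le u(t)$ for all $t\in[t_0,t_1]$.
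\end{lemma}

\begin{proof}
The function $F=|u||\nabla u|^q+f$ is nonnegative and integrable. Let $u^j\ge0$ solve the Dirichlet problem for the heat equation with source $T_j(F)$ and initial datum $T_j(u^0)$. Using $u^j$ as test function in the entropy identity, we get
\[
\io\Theta_1(u-u^j)(t)\le\|u^0-T_j(u^0)\|_1+\|F-T_j(F)\|_{L^1(Q_T)}.
\]
So $u^j\to u$ in $C([0,T];L^1)$, and $u\ge0$.

The functions $e_j=(v-u^j)_+$ are uniformly bounded and vanish where $v\le0$. Testing with $e_j$ gives
\[
\frac12\|e_j(t)\|_2^2+\int_{t_0}^t\!\io|\nabla e_j|^2\le\frac12\|e_j(t_0)\|_2^2+\int_{t_0}^t\!\io\big(v|\nabla v|^q-v+f-T_j(F)\big)e_j.
\]
Let $e=(v-u)_+$. By dominated convergence and weak lower semicontinuity,
\[
\frac12\|e(t)\|_2^2+\int_{t_0}^t\!\io|\nabla e|^2\le\int_{t_0}^t\!\io\big(v(|\nabla v|^q-1)-u|\nabla u|^q\big)e.
\]
On $\{e>0\}$ we have $0\le u<v$ and $|\nabla v|^q-1\le|\nabla u|^q+C|\nabla e|$, with $C$ depending on $\|\nabla v\|_\infty$. This follows from subadditivity if $q\le1$, and from convexity if $q>1$. The last integrand is therefore at most $C(e+|\nabla e|)e$. Young's inequality and Gronwall's lemma give $e=0$.
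\end{proof}

Let $\phi(x)=(1-|x|^2)_+^2$ and $d(x)=(1-|x|)_+$. In $B_1$ we have $\Delta\phi=8-(4N+8)\sqrt\phi$. Hence, for some $C_0=C_0(N)$,
\begin{equation}\label{phi}
d^2\le\phi\le4d^2,\qquad4|x|d\le|\nabla\phi|\le8|x|d,\qquad\Delta\phi\ge1-C_0\phi\qquad\text{in }B_1.
\end{equation}
Suppose that $f\ge F_0>0$ on $(t_0,t_0+\tau)\times B_\ell$, where $\tau\le\ell^2\le1$. Lemma \ref{l:cmp}, applied to $v=\frac{F_0}{C_0+2}(t-t_0)\phi(x/\ell)$, gives
\begin{equation}\label{lin}
u(t_0+\tau,x)\ge\frac{F_0\tau}{C_0+2}\,\phi(x/\ell).
\end{equation}

\subsection{The case $m<N$: proof of (i)}
Let $\kappa=\frac{\beta-1}{2\beta}$ and $\mu=\frac{2q\kappa}{2+q}$. We take
\[
v=k(t)\phi+k(t)^\kappa d^2,\qquad k'=\tfrac1{20}k^{1+\mu},\qquad k(t_0)=k_1\ge1.
\]
In $B_1$ we have $kd^2\le v\le5kd^2$ and $\partial_tv\le(k'/k)v\le\frac14k^{1+\mu}d^2$. Both summands of $v$ are radially decreasing, so $|\nabla v|\ge k^\kappa d$. By Young's inequality,
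\[
-k^\kappa\Delta(d^2)\le\frac{2Nk^\kappa}{|x|}\le A|x|^{-\beta}+Ck^{1/2}\le f+\frac k2
\]
if $k_1$ is large. We now use \eqref{phi} and the inequality $1+X\ge X^{2/(2+q)}$ for $X\ge0$. They give, for large $k_1$,
\[
\mathcal Pv-f\le k\Big[\Big(\frac{k^\mu}4+5+4C_0\Big)d^2-\frac12\big(1+k^{\kappa q}d^{2+q}\big)\Big]\le kd^2\Big[5+4C_0-\frac{k^\mu}4\Big]\le0.
\]
The function $k$ blows up at time $t_0+20/(\mu k_1^\mu)$. We take $k_1$ so large that this time is less than $t_0+T/2$. One value of $k_1$ serves for all $A\ge1$.

Since $v(t_0)\le2k_1\phi$, Lemma \ref{l:cmp} shows that $\|u(t)\|_1$ is unbounded whenever $u(t_0)\ge2k_1\phi$ for some $t_0\le T/2$. This holds with $t_0=0$ if $u^0\ge2k_1$. By \eqref{lin}, it holds with $t_0=\min\{1,T/2\}$ if $A$ is large.\qed

\subsection{Supercritical data: proof of (ii) and (iii)}
Let $b=\frac{2-q}q$. We claim that there are no sequences $t_j\to0$, $\ell_j\to0$ and $M_j\to\infty$ such that
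\begin{equation}\label{conc}
u(t_j,x)\ge M_j\ell_j^{-b}\phi(x/\ell_j).
\end{equation}
Suppose otherwise. Put $\mu=(C_0+1)/b$ and
\[
v=M_jL^{-b}\phi(y),\qquad y=x/L,\qquad L^2=\ell_j^2+2\mu(t-t_j).
\]
Let $X=|y|^2d(y)$. By \eqref{phi}, $|y||\nabla\phi|\le8X$ and $\phi|\nabla\phi|^q\ge X^{2+q}$. Hence, for $|y|<1$ and $L\le1$,
\[
\mathcal Pv\le M_jL^{-b-2}\big[(C_0+1-\mu b)\phi+8\mu X-1-M_j^qX^{2+q}\big].
\]
The first term in the bracket vanishes, and $1+M_j^qX^{2+q}\ge M_j^{q/(2+q)}X$. So $\mathcal Pv\le0$ for large $j$. At the fixed time $t^*=\min\{T,\frac1{4\mu}\}$ we have $L^2\to2\mu t^*\le\frac12$. Lemma \ref{l:cmp} gives $\|u(t^*)\|_1\ge cM_j\to\infty$, which proves the claim.

For (iii), take $u^0=|x|^{-\beta}$ with $b<\beta<N/s$. The solution with datum $\eps u^0$ satisfies \eqref{conc} for any $\ell_j\to0$, with $t_j=0$ and $M_j=\eps\ell_j^{b-\beta}$.

For (ii), take $f=t^{-\beta/2}\chi_{\{|x|<\sqrt t\}}$ with $b+2<\beta<\frac Nm+\frac2r$. Then $f\in L^r(0,T;L^m(\Omega))$ for every $T$. Applying \eqref{lin} with $t_0=\tau=\ell_j^2$, we obtain \eqref{conc} with $t_j=2\ell_j^2$ and $M_j=c\,\eps\ell_j^{b+2-\beta}$.\qed

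\subsection{The case $q=\frac2{N+1}$: proof of (iv)}
For small $\eta>0$ define
\[
U(y)=e^{-|y|^2/4}\big(1+\eta\psi(y)\big),\qquad\psi(y)=|y|^2-e^{|y|^2/8}.
\]
Then $1+\eta\psi\le2$ everywhere and $U\ge\frac14$ in $B_1$. Also $\{U>0\}\subset B_\rho$, where $\rho^2=16\log(1/\eta)$. With $\mathcal L=\Delta+\frac y2\cdot\nabla+\frac N2$, we compute
\[
\mathcal LU=\eta\,e^{-|y|^2/4}\Big[2N-|y|^2+\Big(\frac{|y|^2}{16}-\frac N4\Big)e^{|y|^2/8}\Big].
\]
The bracket is at least $2$ outside a fixed compact annulus which does not contain the origin. On that annulus, $U$ and $|\nabla U|$ are bounded below by a positive constant, uniformly for small $\eta$. Hence, for some $C_1$ independent of $\eta$,
\begin{equation}\label{U}
\eta U\le\mathcal LU+C_1\eta\,U|\nabla U|^q\qquad\text{in }\{U>0\}.
\end{equation}
For $M>0$ and $0<\tau_0<\eta/2$, consider
\[
v=M(\tau/\tau_0)^{\eta/2}\tau^{-N/2}U(x/\sqrt\tau),\qquad\tau=\tau_0+t\in[\tau_0,\eta/2].
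\]
Then $v\le0$ for $|x|\ge1$. Since $q(N+1)=2$, in $\{v>0\}$ we have
\[
\tau\mathcal Pv\le M(\tau/\tau_0)^{\eta/2}\tau^{-N/2}\big[\eta U-\mathcal LU-M^qU|\nabla U|^q\big].
\]
By \eqref{U}, $\mathcal Pv\le0$ there as soon as $M^q\ge C_1\eta$.

Choose $s<\beta<\beta_1<1/q$, put $\ell_j=\exp(-2^j)$, and let
\[
u^0=\sup_{j\ge1}\ 2^{-\beta j}\ell_j^{-N}\chi_{B_{\ell_j}}.
\]
Then $\io u^0\log^s(e+u^0)\le C\sum_j2^{(s-\beta)j}<\infty$. For large $j$ we take
\[
\eta=2^{-q\beta_1j},\qquad\tau_0=\ell_j^2/\rho^2,\qquad M=\tfrac12\eps\,2^{-\beta j}\rho^{-N}.
\]
These choices give $v(0)\le\eps u^0$. Since $\rho^2\asymp j$ and $\beta<\beta_1$, we also have $M^q\ge C_1\eta$ for large $j$. Lemma \ref{l:cmp}, at the time $t_j=\eta/2-\tau_0\to0$, yields $\|u(t_j)\|_1\ge cM(\eta/(2\tau_0))^{\eta/2}$. Thus
\[
\log\|u(t_j)\|_1\ge2^{(1-q\beta_1)j}-Cj\longrightarrow\infty,
\]
which is the desired contradiction.\qed

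\end{document}
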